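\documentclass[10pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sN}{\mathsf N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\bigl(#1\,|\,#2\bigr)_2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Long time existence]{A short proof of long time existence for the Boussinesq-Full dispersion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textit{Abstract}. We give a short, self-contained proof of the theorem of Saut and Xu that the Boussinesq-Full dispersion systems for internal waves have solutions on time intervals of length $1/\epsilon$. The symmetrizer is written in a factorized form for which the main cancellation is an exact identity. One computation then covers all the coefficients $a,c\le0\le b,d$, and it requires no commutator estimate for the nonlocal dispersive operator.

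\tableofcontents

\section{Introduction}

Consider two layers of homogeneous fluid between a flat bottom and a rigid lid, with density ratio $\gamma\in(0,1)$. Let $\epsilon$ be the amplitude of the interface relative to the upper depth. Let $\mu$ and $\mu_2$ be the squared ratios of the upper and lower depths to the wavelength. In the regime $\mu\sim\epsilon\ll1$, $\mu_2\sim1$, Bona, Lannes and Saut \cite{BLS} derived the Boussinesq-Full dispersion systems
\begin{equation}\label{BFD}
\left\{\begin{aligned}
&(1-b\mu\Delta)\p_t\zeta+\frac1\gamma\na\cdot\bigl((1-\epsilon\zeta)v\bigr)
-\frac{\sqrt\mu}{\gamma^2}|D|\coth(\sqrt{\mu_2}|D|)\na\cdot v\\
&\hspace{4cm}+\frac\mu\gamma\Bigl(a-\frac1{\gamma^2}\coth^2(\sqrt{\mu_2}|D|)\Bigr)\Delta\na\cdot v=0,\\
&(1-d\mu\Delta)\p_tv+(1-\gamma)(1+c\mu\Delta)\na\zeta-\frac{\epsilon}{2\gamma}\na|v|^2=0.
\end{aligned}\right.
\end{equation}
Here $x\in\R^n$, $\zeta$ is the displacement of the interface and $v\in\R^n$ is a velocity variable. We prescribe
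\begin{equation}\label{data}
(\zeta,v)|_{t=0}=(\zeta_0,v_0),
\end{equation}
and we work in the linearly well-posed range
\begin{equation}\label{range}
a\le0,\qquad c\le0,\qquad b\ge0,\qquad d\ge0.
\end{equation}

Local solutions were constructed by Anh \cite{Anh} for several choices of the coefficients. Solitary waves in the Hamiltonian case $b=d$ are studied in \cite{AS}. For the $abcd$ systems of surface waves, existence on the time scale $1/\epsilon$ was obtained in \cite{MSZ,SX0,SWX,Bu}. Among these works, Burtea \cite{Bu} treats most coefficients together, by Littlewood--Paley localization and without a non-cavitation hypothesis. See \cite{Pa,Em} for Whitham--Boussinesq systems, and \cite{TS} for longer lifespans for one of the $abcd$ systems.

For \eqref{BFD}, long time existence in the whole range \eqref{range} is the main theorem of Saut and Xu \cite[Theorem 1.1]{SX}, and theirs is the only proof we know. It uses three symmetrizers, according to the values of $b$ and $d$. The product of the symmetrizer with the operator of the system is estimated entry by entry, through commutator bounds for the multipliers involved. This is carried out for three representative choices of the coefficients.

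The purpose of this paper is to prove that theorem by a single short argument. We keep the symbol of the symmetrizer of \cite{SX}, up to a scalar factor, but we choose the order of the operators in it by completing a square. The resulting quadratic form is exactly symmetric, and the dispersive terms cancel identically in its time derivative. Only one transport term remains, with $b-d$ as a factor (see \eqref{identity}), and it is estimated by integration by parts. The identity survives when $\na$ is replaced by a truncated gradient. It therefore also gives the construction and the uniqueness of the solution.

Two definitions are needed for the statement.

\begin{definition}
For $0<\mu\le1$ let $J=(1-\mu\Delta)^{1/2}$. For $s,k\in\R$, $X^s_{\mu^k}$ denotes $H^{s+k}(\R^n)$ with the norm $\|f\|_{X^s_{\mu^k}}=\|J^kf\|_{H^s}$.
\end{definition}

For integers $k\ge0$ this is equivalent, uniformly in $\mu$, to the norm $(\|f\|_{H^s}^2+\mu^k\|\na^kf\|_{H^s}^2)^{1/2}$ of \cite{SX}.

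\begin{definition}
Let $\bar b=1$ if $b\ne0$ and $\bar b=0$ if $b=0$. Define $\bar c$ and $\bar d$ in the same way, and set $\ell=\bar b+\bar c-\bar d$. A pair of real numbers $(k,k')$ is called admissible if
\[
k'\ge1\qquad\text{and}\qquad k=k'-1+\ell .
\]
\end{definition}

Every pair in \cite[Definition 1.2]{SX} is admissible, as the following table shows.
\[
\begin{array}{c|cccccccc}
(\bar b,\bar c,\bar d)&(1,1,1)&(1,0,1)&(1,1,0)&(1,0,0)&(0,1,1)&(0,0,1)&(0,1,0)&(0,0,0)\\ \hline
\ell&1&0&2&1&0&-1&1&0\\
(k,k')&(3,3),\,(2,2)&(1,2)&(4,3)&(2,2)&(3,4)&(1,3)&(1,1)&(0,1)
\end{array}
\]

\begin{theorem}\label{main}
Let $n\ge1$, $s>\frac n2+2$ and $\mu_*>0$. Assume \eqref{range}, and let $(k,k')$ be admissible. There is a constant $K_0$, depending only on $n,s,k',a,b,c,d,\gamma$ and $\mu_*$, with the following property. Let $0<\mu\le1$, $\mu_2\ge\mu_*$ and $m>0$, and suppose that
\[
\|\zeta_0\|_{X^s_{\mu^k}}+\|v_0\|_{X^s_{\mu^{k'}}}\le m,\qquad 0<\epsilon\le\frac1{K_0m}.
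\]
Then, with $T=1/(K_0m)$, the problem \eqref{BFD}--\eqref{data} has a unique solution $(\zeta,v)\in C([0,T/\epsilon];X^s_{\mu^k}\times X^s_{\mu^{k'}})$, and
\begin{equation}\label{bound}
\max_{t\in[0,T/\epsilon]}\bigl(\|\zeta\|_{X^s_{\mu^k}}+\|v\|_{X^s_{\mu^{k'}}}\bigr)
\le K_0\bigl(\|\zeta_0\|_{X^s_{\mu^k}}+\|v_0\|_{X^s_{\mu^{k'}}}\bigr).
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{SX}, whose hypothesis $s\ge t_0+2$ for some $t_0>\frac n2$ is the same as ours. As there, $\epsilon$ and $\mu$ are independent, $v_0$ need not be curl free, and the threshold for $\epsilon$ depends on the size of the data. This threshold makes the non-cavitation hypothesis $1-\epsilon\zeta_0\ge H>0$ unnecessary. We also do not need $\mu$ to be small or $n\le2$.
\end{remark}

\section{Preliminary}

\subsection{Notations}
All unknowns are real valued. We write $\|\cdot\|$ and $(\cdot\,|\,\cdot)_2$ for the norm and the inner product of $L^2(\R^n)$. The Fourier transform is unitary, and a Fourier multiplier is identified with its symbol. Constants in $\lesssim$ and $\sim$ depend only on the quantities on which $K_0$ may depend. Let $\Lambda=(1-\Delta)^{1/2}$, so that $1\le J\le\Lambda$, and let $r=k'-1\ge0$.

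For a pair $W=(\psi,u)$, with $\psi$ scalar and $u$ vector valued, we define the norms of three spaces $Y^\sigma$, $Y^*$ and $Z$ by
\[
\|W\|_\sigma^2=\|J^\ell\psi\|_{H^\sigma}^2+\|Ju\|_{H^\sigma}^2,\qquad
\|W\|_*^2=\|J^{\bar b}\psi\|_{H^{s-2}}^2+\|J^{1-\bar c}u\|_{H^{s-2}}^2,\qquad
\|W\|_Z=\|J^rW\|_s .
\]
The energy space is $Y^0$, time derivatives will lie in $Y^*$, and $Z=X^s_{\mu^k}\times X^s_{\mu^{k'}}$. Since $|\ell-\bar b|\le1$ and $s>\frac52$,
\begin{equation}\label{embed}
\|W\|_{-1/2}\le\|W\|_*\le\|W\|_s\le\|W\|_Z,\qquad \|\psi\|_{H^{s-1}}+\|Ju\|_{H^s}\lesssim\|W\|_s .
\end{equation}
For $\nu\ge0$ and $R\ge1$ we use the multipliers
\[
\chi_\nu=\max(1-\nu|\xi|,0),\qquad \na_\nu=\chi_\nu\na,\qquad M_R=\Lambda^sJ^r\min(1,\Lambda/R).
\]
Thus $\|M_1W\|_0=\|W\|_Z$, while for large $R$ the quantity $\|M_RW\|_0$ measures the high frequency tail of $W$ in $Z$. No constant will depend on $\nu$ or $R$.

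The rest of this section introduces the energy and proves three elementary lemmas. Theorem \ref{main} is proved in Section 3, and Section 4 contains some comments.

\subsection{Symmetrizer of \eqref{BFD}}
Let $y=\gamma^{-1}\sqrt\mu\,|\xi|\coth(\sqrt{\mu_2}|\xi|)$ and
\[
\sA=\gamma^{-1}(1+a\mu\Delta-y+y^2),\qquad \sB=1-b\mu\Delta,\qquad \sC=(1-\gamma)(1+c\mu\Delta),\qquad \sD=1-d\mu\Delta .
\]
From $\tau\le\tau\coth\tau\le1+\tau$ we get $\sqrt\mu|\xi|\le\gamma y\le\mu_*^{-1/2}+\sqrt\mu|\xi|$. Moreover $1-y+y^2\sim1+y^2$. Hence, with $\sN=(\sB\sC^{-1}\sD^{-1})^{1/2}$,
\begin{equation}\label{sizes}
\sA\sim J^2,\qquad \sB\sim J^{2\bar b},\qquad \sC\sim J^{2\bar c},\qquad \sD\sim J^{2\bar d},\qquad
\sN\sC\sim J^\ell,\qquad \sN\lesssim J^{1-\bar c}.
\end{equation}

In the unknown $U=(\eta,w)=\frac\epsilon\gamma(\zeta,v)$ the parameter $\epsilon$ disappears, and \eqref{BFD} becomes
\begin{equation}\label{F}
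\p_tU+F(U)=0,\qquad F(U)=\Bigl(\sB^{-1}\na\cdot(\sA w-\eta w),\ \sD^{-1}\na\bigl(\sC\eta-\tfrac12|w|^2\bigr)\Bigr).
\end{equation}
The differential of $F$ at a point $V=(\eta,w)$, applied to $W=(\psi,u)$, is
\[
L_VW=\Bigl(\sB^{-1}\na\cdot\bigl((\sA-\eta)u-w\psi\bigr),\ \sD^{-1}\na q\Bigr),\qquad\text{where}\quad q=\sC\psi-w\cdot u .
\]
We take $q$, the linearized Bernoulli function, as unknown in place of $\psi$. Since $\psi=\sC^{-1}(q+w\cdot u)$, the first flux is
\begin{equation}\label{flux}
(\sA-\eta)u-w\psi=\cA_Vu-w\,\sC^{-1}q,\qquad \cA_Vu:=(\sA-\eta)u-w\,\sC^{-1}(w\cdot u),
\end{equation}
and the operator $\cA_V$ is symmetric. For $W'=(\psi',u')$ and $q'=\sC\psi'-w\cdot u'$ we define the symmetric bilinear form
\begin{equation}\label{E}
E_V(W,W')=\ip{\sN q}{\sN q'}+\ip{\cA_Vu}{u'}.
\end{equation}

\begin{remark}
For constant $V$, the matrix of $E_V$ is a scalar Fourier multiplier times the symmetrizer of \cite[Section 2.2]{SX}, in each of the three cases there. For $b=d$, $E_V$ is the Hessian of the Hamiltonian. (The term $y$ has a minus sign in \eqref{BFD} and a plus sign in the operator $A(D)$ of \cite{SX}. The bounds \eqref{sizes}, and hence our proof, hold for either sign.)
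\end{remark}

\subsection{Technical lemmas}
Let $\Pi$ be a bilinear operator with symbol $p$, that is, $\widehat{\Pi(f,g)}(\xi)=\int_{\xi_1+\xi_2=\xi}p(\xi_1,\xi_2)\hat f(\xi_1)\hat g(\xi_2)$. Since $s-2>\frac n2$, we have $\|\hat f\|_{L^1}\lesssim\|f\|_{H^{s-2}}$. Young's inequality therefore gives
\begin{equation}\label{Young}
|p(\xi_1,\xi_2)|\lesssim p_1(\xi_1)p_2(\xi_2)\quad\Longrightarrow\quad\|\Pi(f,g)\|\lesssim\|p_1(D)f\|_{H^{s-2}}\|p_2(D)g\| .
\end{equation}
The first lemma lists three standard consequences. The third is a variant of the Kato--Ponce estimate \cite{KP}.

\begin{lemma}\label{bilinear}
\begin{itemize}
\item[(i)] For $j\in\{0,1\}$ and $|\sigma|\le1$, $\ \|J^j(fg)\|_{H^\sigma}\lesssim\|J^jf\|_{H^{s-2+|\sigma|}}\|J^jg\|_{H^\sigma}$.
\item[(ii)] For $\nu>0$, $\ |(g\,|\,w\cdot\na_\nu g)_2|\lesssim\|w\|_{H^{s-1}}\|g\|^2$.
\item[(iii)] Let $\Gamma_R(f,g)=M_R(fg)-fM_Rg-gM_Rf$. For $j\in\{-1,0,1\}$,
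\[
\|J^j\na\Gamma_R(f,g)\|\lesssim\|f\|_{H^{s-1}}\|J^jM_Rg\|+\|g\|_{H^{s-1}}\|J^jM_Rf\| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply \eqref{Young} with Peetre's inequality $(\Lambda^\sigma J^j)(\xi_1+\xi_2)\lesssim(\Lambda^{|\sigma|}J^j)(\xi_1)\,(\Lambda^\sigma J^j)(\xi_2)$.

(ii) As $\na_\nu$ is skew-adjoint, $2(g\,|\,w\cdot\na_\nu g)_2=(g\,|\,w\cdot\na_\nu g-\na_\nu\cdot(wg))_2$. The map $\xi\mapsto\xi\chi_\nu(\xi)$ is $1$-Lipschitz. So the symbol of $(w,g)\mapsto w\cdot\na_\nu g-\na_\nu\cdot(wg)$ is bounded by $|\xi_1|$, and \eqref{Young} applies.

(iii) By symmetry it suffices to treat the region $|\xi_1|\le|\xi_2|$. The radial functions $h=M_R/\Lambda$ and $\Lambda J^j$ are nondecreasing in $|\xi|$ (recall that $\mu\le1$), and they increase by a bounded factor when $\xi$ is doubled. Also $|\na_\xi M_R|\lesssim h$ almost everywhere. Therefore
\[
|M_R(\xi_1+\xi_2)-M_R(\xi_2)|+M_R(\xi_1)\lesssim\Lambda(\xi_1)h(\xi_2),\qquad (\Lambda J^j)(\xi_1+\xi_2)\lesssim(\Lambda J^j)(\xi_2).
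\]
In this region the symbol of $J^j\na\Gamma_R$ is thus $\lesssim\Lambda(\xi_1)\,(J^jM_R)(\xi_2)$, and \eqref{Young} concludes the proof.
\end{proof}

\begin{lemma}\label{lemF}
$F$ is a continuous quadratic polynomial map from $Y^s$ to $Y^*$, and $\|F(U)\|_*\lesssim\|U\|_s+\|U\|_s^2$.
\end{lemma}

\begin{proof}
By \eqref{sizes} we have $J^{\bar b}\sB^{-1}\lesssim1$, $\sA\lesssim\Lambda J$, $J^{1-\bar c}\sD^{-1}\sC\lesssim\Lambda J^\ell$ and $J^{1-\bar c}\sD^{-1}\le\Lambda$. So the four terms of $F(U)$ are bounded in $Y^*$ by constant multiples of
\[
\|Jw\|_{H^s},\qquad\|\eta w\|_{H^{s-1}},\qquad\|J^\ell\eta\|_{H^s},\qquad\||w|^2\|_{H^s}.
\]
Now use \eqref{embed} and the fact that $H^{s-1}$ and $H^s$ are algebras.
\end{proof}

\begin{lemma}\label{lemE}
The map $V\mapsto E_V$ is a continuous quadratic polynomial from $Y^*$ to the bounded bilinear forms on $Y^0$, and its derivative is $\lesssim1$ on the unit ball. Moreover, there is a constant $\delta\in(0,1]$, $\delta\sim1$, such that for $\|V\|_s\le\delta$ and $\sigma\in\{0,1\}$,
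\begin{equation}\label{coercive}
E_V(W,W)\sim\|W\|_0^2,\qquad \|\sN q\|\lesssim\|W\|_0,\qquad |E_V(W,W')|\lesssim\|W\|_\sigma\|W'\|_{-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
E_V(W,W')=\ip{\sN\sC\psi-\sN(w\cdot u)}{\sN\sC\psi'-\sN(w\cdot u')}+\ip{\sA u-\eta u}{u'}-\ip{\sC^{-1}(w\cdot u)}{w\cdot u'}.
\]
By \eqref{sizes} and Lemma \ref{bilinear}(i),
\[
\|\sN(w\cdot u)\|+\|\eta u\|+\|w\cdot u\|\lesssim\|V\|_*\|W\|_0 .
\]
This proves the first assertion. For $V=0$, \eqref{sizes} gives $E_0(W,W)\sim\|W\|_0^2$. The equivalence therefore persists for $\|V\|_*\le\|V\|_s\le\delta$ if $\delta$ is small. Finally, \eqref{embed}, \eqref{sizes} and Lemma \ref{bilinear}(i) give
\[
\|\sN q\|_{H^{\sigma}}+\|J^{-1}\cA_Vu\|_{H^\sigma}\lesssim\|W\|_\sigma,\qquad \|\sN q'\|_{H^{-\sigma}}+\|Ju'\|_{H^{-\sigma}}\lesssim\|W'\|_{-\sigma},
\]
and the last two bounds in \eqref{coercive} follow.
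\end{proof}

\section{Long time existence for \eqref{BFD}--\eqref{data}}

\subsection{Proof of Theorem \ref{main}}
We approximate \eqref{F} by a regularization of Friedrichs type,
\begin{equation}\label{reg}
\p_tU+\chi_\nu F(U)=0,\qquad U|_{t=0}=U_0:=\tfrac\epsilon\gamma(\zeta_0,v_0).
\end{equation}
The original problem is the case $\nu=0$. For $\nu>0$, $\chi_\nu$ maps $Y^*$ boundedly into $Z$. By Lemma \ref{lemF}, \eqref{reg} is then an ordinary differential equation in $Z$, with a vector field that is Lipschitz on bounded sets. The theorem will be deduced from the following estimates.

\begin{proposition}\label{prop}
There is a constant $K\ge1$, $K\sim1$, with the following property. Let $\nu>0$, and let $U\in C([0,t_1];Z)$ solve \eqref{reg} with $\|U\|_Z\le\delta$ on $[0,t_1]$.
\begin{itemize}
\item[(i)] For all $R\ge1$ and $t\in[0,t_1]$,
\[
\|M_RU(t)\|_0\le K\exp\Bigl(K\int_0^t\|U(\tau)\|_Z\,d\tau\Bigr)\|M_RU_0\|_0 .
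\]
\item[(ii)] Let $\tilde U\in C([0,t_1];Z)$ solve \eqref{reg} with $\nu$ replaced by some $\tilde\nu\in[0,\nu]$, and assume $\|\tilde U\|_Z\le\delta$ on $[0,t_1]$. Then for all $t\in[0,t_1]$,
\[
\|U(t)-\tilde U(t)\|_0^2\le Ke^{Kt}\nu^{1/2}.
\]
\end{itemize}
\end{proposition}

Propagating the tails along with the norm, as in (i), is a simple form of Tao's frequency envelope method; see \cite{IT}.

\begin{proof}[Proof of Theorem \ref{main}]
Set
\[
K_0=\frac{6K^2}{\gamma\delta},\qquad \rho=\frac{\epsilon m}\gamma,\qquad T_*=\frac1{3K^2\rho}.
\]
Then $\|U_0\|_Z\le\rho$, $3K\rho\le\delta/2$ and $T/\epsilon\le T_*$.

\smallskip
{\bf Step 1. Uniform bounds.} For $\nu>0$ let $U_\nu$ be the maximal solution of \eqref{reg}. As long as $t\le T_*$ and $\|U_\nu\|_Z\le3K\rho$, the exponent in Proposition \ref{prop}(i) is at most $1$. Taking $R=1$, we get $\|U_\nu\|_Z\le eK\rho<3K\rho$. By continuity, $U_\nu$ exists on $[0,T_*]$, and on this interval
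\begin{equation}\label{tails}
\|M_RU_\nu(t)\|_0\le3K\|M_RU_0\|_0\qquad\text{for all }R\ge1 .
\end{equation}

\smallskip
{\bf Step 2. Existence.} We have $M_1=M_R$ where $\Lambda\ge R$, and $M_1\le R^{s+r}$ elsewhere. Hence $\|W\|_Z\le R^{s+r}\|W\|_0+\|M_RW\|_0$. For $0<\tilde\nu\le\nu$, Proposition \ref{prop}(ii) and \eqref{tails} give
\[
\max_{[0,T_*]}\|U_\nu-U_{\tilde\nu}\|_Z\le R^{s+r}\bigl(Ke^{KT_*}\nu^{1/2}\bigr)^{1/2}+6K\|M_RU_0\|_0 .
\]
The last term tends to $0$ as $R\to\infty$, by dominated convergence. Choosing first $R$ large and then $\nu$ small, we see that $U_\nu$ converges in $C([0,T_*];Z)$ as $\nu\to0$. By Lemma \ref{lemF}, the limit $U$ solves \eqref{F}. By \eqref{tails}, $\|U\|_Z\le3K\|U_0\|_Z\le\delta/2$, which implies \eqref{bound}.

\smallskip
{\bf Step 3. Uniqueness.} Let $\tilde U\in C([0,T/\epsilon];Z)$ be any solution of \eqref{F} with datum $U_0$. Suppose that $\|\tilde U\|_Z\le\delta$ on $[0,t_1]$. Proposition \ref{prop}(ii) with $\tilde\nu=0$ shows that $\tilde U=\lim_{\nu\to0}U_\nu=U$ on $[0,t_1]$, so that in fact $\|\tilde U\|_Z\le\delta/2$ there. By continuity we may take $t_1=T/\epsilon$.
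\end{proof}

It remains to prove Proposition \ref{prop}. Both parts come from one estimate for the linearized system.

\subsection{A priori estimate for the linearized system}
The next lemma is the heart of the proof.

\begin{lemma}\label{key}
If $\nu>0$, $\|V\|_s\le\delta$ and $W\in Y^0$, then $|E_V(W,\chi_\nu L_VW)|\lesssim\|V\|_s\|W\|_0^2$.
\end{lemma}

\begin{proof}
For $W\in Y^0$ we have $\psi\in H^{-1}$ and $u\in H^1$, so $\chi_\nu L_V$ is bounded on $Y^0$ by Lemma \ref{bilinear}(i). By density we may assume that $W\in H^\infty$. Then $q\in H^s$, which justifies the computations below.

Let $(\psi',u')=\chi_\nu L_VW$. By \eqref{flux},
\[
\psi'=\sB^{-1}\na_\nu\cdot\bigl(\cA_Vu-w\,\sC^{-1}q\bigr),\qquad u'=\na_\nu\sD^{-1}q .
\]
Since $\sN^2\sC\sB^{-1}=\sD^{-1}$ and $\na_\nu$ is skew-adjoint,
\[
\ip{\sN^2q}{\sC\psi'}=-\ip{u'}{\cA_Vu}+\ip{\sC^{-1}q}{w\cdot u'}.
\]
We insert this in \eqref{E}, with $q'=\sC\psi'-w\cdot u'$. The two terms containing $\cA_V$ cancel, and we are left with $((\sC^{-1}-\sN^2)q\,|\,w\cdot u')_2$. Put $f=\sC^{-1}\sD^{-1}q$. Then $(\sC^{-1}-\sN^2)q=(\sD-\sB)f=(b-d)\mu\Delta f$ and $u'=\na_\nu\sC f$. We obtain the exact identity
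\begin{equation}\label{identity}
E_V(W,\chi_\nu L_VW)=(b-d)\,\mu\,\ip{\Delta f}{w\cdot\na_\nu\sC f}.
\end{equation}

Recall that $\sC=(1-\gamma)(1+c\mu\Delta)$. One integration by parts gives
\[
\frac{\ip{\Delta f}{w\cdot\na_\nu\sC f}}{1-\gamma}
=c\mu\ip{\Delta f}{w\cdot\na_\nu\Delta f}-\sum_{i=1}^n\ip{\p_if}{w\cdot\na_\nu\p_if}-\sum_{i=1}^n\ip{\p_if}{\p_iw\cdot\na_\nu f}.
\]
We apply Lemma \ref{bilinear}(ii) to the first two terms, and the bound $\|\na w\|_{L^\infty}\lesssim\|w\|_{H^{s-1}}$ to the third. It follows that \eqref{identity} is bounded by a constant times $\|V\|_s$ times
\[
|b-d|\,\mu\,(1-\gamma)\bigl(\|\na f\|^2+|c|\mu\|\Delta f\|^2\bigr)
=\int|\sB-\sD|\,\sC\,|\hat f|^2d\xi\le\int\sB\sC\sD\,|\hat f|^2d\xi=\|\sN q\|^2 .
\]
Here we used $\sB,\sD\ge1$. The lemma now follows from \eqref{coercive}.
\end{proof}

\begin{lemma}\label{energy}
Let $\nu>0$, $\sigma\in\{0,1\}$ and $I=[0,t_1]$. Let $V\in C(I;Y^s)\cap C^1(I;Y^*)$ satisfy $\|V\|_s\le\delta$, and let $W\in C(I;Y^\sigma)\cap C^1(I;Y^{-\sigma})$. Set $G=\p_tW+\chi_\nu L_VW$. Then $\cE=E_V(W,W)$ is differentiable on $I$, and
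\[
\Bigl|\frac{d\cE}{dt}\Bigr|\lesssim\bigl(\|V\|_s+\|\p_tV\|_*\bigr)\cE+\|W\|_\sigma\|G\|_{-\sigma}.
\]
\end{lemma}

\begin{proof}
By the symmetry of $E_V$,
\[
\cE(\tau)-\cE(t)=\bigl(E_{V(\tau)}-E_{V(t)}\bigr)\bigl(W(\tau),W(\tau)\bigr)+E_{V(t)}\bigl(W(\tau)+W(t),\,W(\tau)-W(t)\bigr).
\]
Divide by $\tau-t$ and let $\tau\to t$. By Lemma \ref{lemE}, the first term has a limit of size $\lesssim\|\p_tV\|_*\|W\|_0^2$, and the second tends to
\[
2E_V(W,\p_tW)=2E_V(W,G)-2E_V(W,\chi_\nu L_VW).
\]
We conclude by \eqref{coercive} and Lemma \ref{key}.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}
By Lemma \ref{lemF}, $U=(\eta,w)$ belongs to $C^1([0,t_1];Y^*)$ and $\|\p_tU\|_*\lesssim\|U\|_s$. The same holds for $\tilde U$. Since $\nu>0$, we also have $U\in C^1([0,t_1];Z)$.

\smallskip
{\bf Step 1. Proof of (i).} Take $V=U$, $W=M_RU$ and $\sigma=0$ in Lemma \ref{energy}. The multiplier $M_R$ commutes with the linear part of $F$, so
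\[
G=\chi_\nu\bigl(L_UM_RU-M_RF(U)\bigr)=\chi_\nu\Bigl(\sB^{-1}\na\cdot\Gamma_R(\eta,w),\ \tfrac12\sD^{-1}\na\sum_{i=1}^n\Gamma_R(w_i,w_i)\Bigr).
\]
The integer $j=\bar c-\bar d\in\{-1,0,1\}$ satisfies $J^\ell\sB^{-1}\lesssim J^j$ and $j\le\min(\ell,1)$. We apply Lemma \ref{bilinear}(iii) with this $j$ to the first component of $G$, and with $j=1$ to the second. Together with \eqref{embed}, this gives $\|G\|_0\lesssim\|U\|_s\|W\|_0$. Hence
\[
\Bigl|\frac{d\cE}{dt}\Bigr|\lesssim\|U\|_Z\,\cE,\qquad \cE\sim\|M_RU\|_0^2,
\]
and (i) follows from Gronwall's lemma.

\smallskip
{\bf Step 2. Proof of (ii).} Take $V=\frac12(U+\tilde U)$, $W=U-\tilde U$ and $\sigma=1$, which is allowed by \eqref{embed}. Since $F$ is quadratic, $F(U)-F(\tilde U)=L_VW$, and so $G=(\chi_{\tilde\nu}-\chi_\nu)F(\tilde U)$. We have
\[
0\le\chi_{\tilde\nu}-\chi_\nu\le\min(1,\nu|\xi|)\le\nu^{1/2}\Lambda^{1/2}.
\]
By \eqref{embed} and Lemma \ref{lemF}, $\|G\|_{-1}\le\nu^{1/2}\|F(\tilde U)\|_*\lesssim\nu^{1/2}$. Also $\|W\|_1\le2\delta$. Lemma \ref{energy} then gives
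\[
\Bigl|\frac{d\cE}{dt}\Bigr|\lesssim\cE+\nu^{1/2},\qquad \cE(0)=0,\qquad \cE\sim\|U-\tilde U\|_0^2,
\]
and (ii) follows from Gronwall's lemma. This proves Proposition \ref{prop}, and with it Theorem \ref{main}. \qed

\section{Final comments}

The only properties of $\sA$ that we used are that its symbol is real, even, measurable and comparable to $J^2$. Theorem \ref{main} therefore holds for any dispersive operator of this kind. For instance, the choice $\sA=1+a\mu\Delta$, $\sC=1+c\mu\Delta$, $U=-\epsilon(\zeta,v)$ gives the $abcd$ systems with $a<0$, $c\le0$ and $b,d\ge0$.

The paper \cite{SX} also proves global existence of small solutions when $b=d>0$ and $c<0$. That is a separate result, which follows from the conservation of the Hamiltonian, and we have not revisited it.

\begin{thebibliography}{99}

\bibitem{AS} J. Angulo Pava and J.-C. Saut, \emph{Existence of solitary wave solutions for internal waves in two-layer systems}, Quart. Appl. Math. 78 (2020), 75--105.

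\bibitem{Anh} C. T. Anh, \emph{On the Boussinesq/Full dispersion systems and Boussinesq/Boussinesq systems for internal waves}, Nonlinear Anal. 72 (2010), 409--429.

\bibitem{BLS} J. L. Bona, D. Lannes and J.-C. Saut, \emph{Asymptotic models for internal waves}, J. Math. Pures Appl. 89 (2008), 538--566.

\bibitem{Bu} C. Burtea, \emph{New long time existence results for a class of Boussinesq-type systems}, J. Math. Pures Appl. 106 (2016), 203--236.

\bibitem{Em} L. Emerald, \emph{Local well-posedness result for a class of non-local quasi-linear systems and its application to the justification of Whitham-Boussinesq systems}, arXiv:2206.09213.

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Local well-posedness for quasilinear problems: a primer}, arXiv:2008.05684.

\bibitem{KP} T. Kato and G. Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 891--907.

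\bibitem{MSZ} M. Ming, J.-C. Saut and P. Zhang, \emph{Long-time existence of solutions to Boussinesq systems}, SIAM J. Math. Anal. 44 (2012), 4078--4100.

\bibitem{Pa} M. O. Paulsen, \emph{Long time well-posedness of Whitham-Boussinesq systems}, arXiv:2203.13336.

\bibitem{SWX} J.-C. Saut, C. Wang and L. Xu, \emph{The Cauchy problem on large time for surface waves type Boussinesq systems II}, SIAM J. Math. Anal. 49 (2017), 2321--2386.

\bibitem{SX0} J.-C. Saut and L. Xu, \emph{The Cauchy problem on large time for surface waves Boussinesq systems}, J. Math. Pures Appl. 97 (2012), 635--662.

\bibitem{SX} J.-C. Saut and L. Xu, \emph{Long time existence for the Boussinesq-Full dispersion systems}, arXiv:1909.08296.

\bibitem{TS} A. Tesfahun and S. Selberg, \emph{Improved existence time for a capillary-gravity Boussinesq system}, arXiv:2609.39891.

\end{thebibliography}

\end{document}
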